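# Extended Bose-Hubbard model in an artificial magnetic field: exact boundary of the solid at large filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an artificial magnetic field moves the boundary of checkerboard order in the two-dimensional extended Bose-Hubbard model, without a mean-field approximation. At large filling $\rho$, and for $4V$ close to $U$, the ground-state order parameter converges to an explicit function of the ground-state energy of the uniformly frustrated XY model. At temperatures of order $t\rho$, the boundary is fixed by the free energy of that model. Every non-integer flux strictly enlarges the solid at every such temperature. In the ground state the enlargement is not greatest at half a flux quantum. For any $V>U/4$, any flux and large filling, we also show that the solid survives to temperatures of order $U\rho^2/\log\rho$. The proofs use a Peierls argument that allows complex hopping amplitudes.

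## 1 Introduction

Bosons in optical lattices realize the Bose-Hubbard model, and laser-assisted tunneling adds an artificial magnetic flux $\alpha$ per plaquette [1]. Strong-coupling and mean-field calculations show that the flux enlarges the insulating lobes, by an amount that follows the edge of the Hofstadter spectrum [2].

A nearest-neighbor repulsion $V$ produces checkerboard solids and supersolids. At zero field these have been studied by Monte Carlo [3] and Gutzwiller methods [4]. Suthar et al. [5] found with single-site and cluster Gutzwiller theory that the flux $\alpha=1/2$ enlarges the supersolid. Jaberi and Heydarinasab [6] computed single-site phase diagrams for several fluxes. They concluded that the solid and supersolid regions grow with the field up to $\alpha=1/2$, and that they persist to temperatures comparable to the interaction.

These results are approximate, and the sign problem obstructs a Monte Carlo test. Quantum Pirogov-Sinai theory treats small perturbations of classical ground states [7]. Recent rigorous work on the Gutzwiller functional concerns $V=0$ and zero field [8]. We know of no published proof that a field moves the outer boundary of the solid in the quantum model.

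In this paper we locate that boundary in a large-filling limit, for every real $\alpha$. At zero temperature it is

$$t_c=\frac{(4V-U)\rho}{e_\alpha},$$

where $-e_\alpha$ is the ground-state energy per site of the uniformly frustrated XY model [9]. A classical-field estimate suggests this formula, and the heuristic reduction of dense lattice bosons to XY models is well known [10]. We prove it for the quantum model, with the thermodynamic limit taken first, and we extend it to positive temperature.

The proof combines the coarse-graining used for Kac models [11], Dobrushin's shift of the interior of a contour [12], and De Giorgi's choice of a low-energy layer. Contour probabilities are obtained from free energies by an exponential tilt of the Gibbs state. This step is related to the exponential localization of Fröhlich and Lieb [13] and to recent quantum bottleneck arguments [14].

Section 2 defines the model and Section 3 the limiting free energy. Section 4 contains three estimates. Section 5 determines the order parameter and the ground-state phase diagram. Section 6 treats thermal phase diagrams, and Section 7 concludes.

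## 2 Model

On the square lattice, with no cutoff on occupations, we consider

$$H=-t\sum_{\langle xy\rangle}\big(e^{iA_{xy}}b_x^\dagger b_y+\text{h.c.}\big)+\frac U2\sum_x n_x(n_x-1)+V\sum_{\langle xy\rangle}n_xn_y-\mu\sum_xn_x .\tag{1}$$

Here $t,U>0$ and $V>U/4$. The phases $A_{xy}=-A_{yx}$ are in the Landau gauge, with flux $2\pi\alpha$ per plaquette. Every lattice translation, followed by a gauge transformation, is a symmetry. At temperature $T$ put

$$\rho=\frac{2\mu+U}{4U},\qquad \kappa=\frac{U\rho}{8t},\qquad g=\frac{(4V-U)\rho}{t},\qquad \tau=\frac{T}{t\rho},$$

$$\nu_x=n_x/\rho,\qquad \varepsilon_x=(-1)^{x_1+x_2},\qquad m_x=\varepsilon_x(\nu_x-1).$$

Up to a constant, $H/(t\rho)$ equals $\mathcal H=W+K$, where $K$ is the hopping term with $t$ replaced by $1/\rho$, and

$$W=\sum_{\langle xy\rangle}w(\nu_x,\nu_y),\qquad w(a,a')=\kappa(a+a'-2)^2+\frac g4aa'.\tag{2}$$

For large $\kappa$ the first term forces $\nu_x+\nu_y\approx2$, so $\rho$ plays the role of the filling. This term also equals $\kappa(m_x-m_y)^2$, so $\kappa$ is the stiffness of the staggered density.

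We work in boxes $\Lambda=\{0,\dots,L\}^2$. Boundary occupations are frozen at integers in $[0,2\rho]$, and there is no hopping to frozen sites. Write $Z=\operatorname{Tr}e^{-\mathcal H/\tau}$ and $\langle\cdot\rangle$ for the Gibbs state. The spontaneous checkerboard order parameter $\mathfrak m$ is defined by

$$f(h)=-\lim_{L\to\infty}\frac{\tau}{L^2}\log\operatorname{Tr}e^{-(\mathcal H-h\sum_xm_x)/\tau},\qquad \mathfrak m=-f'(0^+),$$

where the sum runs over unfrozen sites. At $T=0$ the ground-state energy is used.

The limit exists by subadditivity for boxes separated by empty corridors. It does not depend on the frozen values. Indeed, since $V>0$, the partition function of (1) lies between those with empty boundary in $\Lambda$ and in $\Lambda$ with one layer removed. The function $f$ is concave and even, so $\mathfrak m>0$ means that translation symmetry is spontaneously broken.

We fix $\alpha$ and consider any sequence of parameters with

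$$g\to g_0>0,\quad \tau\to\tau_0\ge0,\quad \kappa\to\infty,\quad \frac{\kappa}{\rho^2}\to0,\quad \frac{\tau\log\rho}{\sqrt\kappa}\to0.\tag{3}$$

One example is $\rho\to\infty$ at fixed $t,U,g,\tau$. At $T=0$ the last three conditions only require $1/\rho\ll t/U\ll\rho$.

Constants $C,c$ and $o(\cdot)$ terms are uniform in the box, the configuration and the contour. All operators conserve particle number, so traces are convergent sums over finite-dimensional sectors. We take $\tau>0$ in the proofs. The estimates are uniform as $\tau\downarrow0$, and $T=0$ follows by taking that limit in a fixed box.

## 3 Frustrated XY model

For $0\le s\le1$ define, with free boundary conditions,

$$P_\alpha(s,\tau)=\lim_{L\to\infty}\frac{\tau}{L^2}\log\int\exp\Big[\frac{2s}{\tau}\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y-A_{xy})\Big]\prod_x\frac{d\theta_x}{2\pi}.$$

Set $P_\alpha(s,0)=e_\alpha s$, where $e_\alpha$ is the limiting maximum of $2L^{-2}\sum\cos(\theta_x-\theta_y-A_{xy})$. Tiling by smaller boxes shows that the finite-size error is $O(1/L)$, uniformly in $s$ and $\tau$. Hence $P_\alpha$ is jointly continuous. It is also convex and nondecreasing in $s$.

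The limiting free energy and the critical coupling are

$$\Phi(m)=\frac{g_0}2(1-m^2)-P_\alpha\big(\sqrt{1-m^2},\tau_0\big),\qquad |m|\le1,\tag{4}$$

$$g_c(\alpha,\tau)=\inf_{0\le s<1}\frac{2\,[P_\alpha(1,\tau)-P_\alpha(s,\tau)]}{1-s^2}.\tag{5}$$

Let $\Phi_*=\min\Phi$, and let $m_*$ be the largest minimizer. If $g_0<g_c(\alpha,\tau_0)$, then $m_*=0$. If $g_0>g_c(\alpha,\tau_0)$, then $m_*>0$. We call such a $g_0>g_c$ *regular* if, for $p=1$ or $p=2$,

$$c\,\big||m|-m_*\big|^p\le\Phi(m)-\Phi_*\le C\,\big||m|-m_*\big|^p .\tag{6}$$

**Lemma 1.** *If $\tau_0=0$, then $g_c=e_\alpha$ and every $g_0>g_c$ is regular. If $\tau_0>0$, Lebesgue-almost every $g_0>g_c$ is regular.*

*Proof.* Write $s=\sqrt{1-m^2}$ and $s_*=\sqrt{1-m_*^2}$. For $\tau_0=0$, (5) gives $g_c=e_\alpha$. For $g_0>e_\alpha$ we have $\Phi-\Phi_*=g_0(s-e_\alpha/g_0)^2/2$, which gives (6) with $p=2$.

For $\tau_0>0$ put $y=s^2/2$. The function $\Psi(g)=\min_s[gy-P_\alpha(s,\tau_0)]$ is concave, so it has a second-order expansion at almost every $g_0$. At such a point let $y_*=\Psi'(g_0)$. For small $d$,

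$$\Phi+dy\ge\Psi(g_0+d)\ge\Phi_*+dy_*-Cd^2 .$$

Taking $d=c(y_*-y)$ gives $\Phi-\Phi_*\ge c'(y-y_*)^2$. This is the lower bound in (6) with $p=2$. If $s_*>0$, minimality forces the convex function $P_\alpha$ to have derivative $g_0s_*$ at $s_*$. Then $\Phi-\Phi_*\le g_0(s-s_*)^2/2$, which gives the upper bound.

The values of $g_0$ for which $s=0$ is a minimizer form a half-line. In its interior $cs^2\le\Phi-\Phi_*\le g_0s^2/2$, so (6) holds with $p=1$. ∎

## 4 Method

### 4.1 Probabilities from free energies

For a set $S$ of unfrozen sites put

$$G_S=\sum_{x\in S}\sum_{y\sim x}\big[1+\nu_x(\nu_y+1/\rho)\big].$$

A hop from $y$ to $x$ has amplitude of modulus $[\nu_x(\nu_y+1/\rho)]^{1/2}$, evaluated in the final configuration. By $2|ab|\le|a|^2+|b|^2$, the sum of the hopping terms touching $S$ lies between $-G_S$ and $G_S$. This remains true if its matrix elements are multiplied by symmetric factors in $[-1,1]$.

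**Lemma 2.** *Let $F$ be a bounded real function of $(n_x)_{x\in S}$, and let $0<\lambda<1/\tau$. Suppose that one hop changes $\lambda F$ by at most $2$, and that*

$$\operatorname{Tr}e^{-(\mathcal H-G_S-F)/\tau}\le e^{a/\tau}Z .$$

*Then $\langle e^{\lambda F}\rangle\le e^{\lambda a}$.*

*Proof.* Let $\omega$ be the Gibbs density matrix, and let $\mathcal F(\omega')=\operatorname{Tr}\omega'\mathcal H+\tau\operatorname{Tr}\omega'\log\omega'$. For $0\le r\le\lambda$ set

$$\psi(r)=\log\langle e^{rF}\rangle,\quad q=e^{(rF-\psi(r))/2},\quad \omega_1=q\omega q,\quad \omega_2=\omega^{1/2}q^2\omega^{1/2}.$$

The states $\omega_1$ and $\omega_2$ have the same spectrum. Since $\omega$ commutes with $\mathcal H$,

$$\mathcal F(\omega_1)-\mathcal F(\omega_2)=\operatorname{Tr}\omega_1\big[\mathcal H-\tfrac12(q\mathcal Hq^{-1}+q^{-1}\mathcal Hq)\big]\le\operatorname{Tr}\omega_1G_S .$$

The inequality holds because the bracket has matrix elements $\mathcal H_{nn'}[1-\cosh\frac r2(F(n)-F(n'))]$, and $\cosh1<2$.

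Let $p_n=\langle n|\omega|n\rangle$. The channel that prepares $\omega^{1/2}|n\rangle\langle n|\omega^{1/2}/p_n$ from the label $n$ maps $(p_n)$ to $\omega$ and $(p_nq_n^2)$ to $\omega_2$. The difference $\mathcal F(\omega_2)-\mathcal F(\omega)$ is $\tau$ times the relative entropy of $\omega_2$ with respect to $\omega$. Monotonicity of relative entropy therefore gives

$$\mathcal F(\omega_2)-\mathcal F(\omega)\le\tau\sum_np_nq_n^2\log q_n^2=\tau(r\psi'-\psi).$$

By the hypothesis and the Gibbs variational principle,

$$\mathcal F(\omega_1)-\operatorname{Tr}\omega_1(G_S+F)\ge\mathcal F(\omega)-a .$$

Since $\operatorname{Tr}\omega_1F=\psi'$, the three inequalities give $\psi'\le a+\tau(r\psi'-\psi)$. Equivalently, $[\psi/(1-\tau r)]'\le a/(1-\tau r)^2$. Integrating from $0$ to $\lambda$, as in Herbst's argument [15], proves the claim. ∎

### 4.2 Cutting the lattice into cells

Let $k$ be odd. The *cells* are the translates of $\{0,\dots,k\}^2$ by $k\mathbb Z^2$, and their boundary sites form the *skeleton*. We take $\Lambda$ to be a union of cells. A bond on the boundary of a cell contributes half its energy to that cell.

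Let $\mathcal R$ be a set of cells in $\Lambda$, and let $S$ be the set of their unfrozen boundary sites. For integers $\xi_x\in[0,2\rho]$, $x\in S$, let $\mathcal H(\xi)$ be the compression of $\mathcal H$ to $n|_S=\xi$. Compression removes the hopping that touches $S$, and it cannot increase the partition function. Thus

$$Z\ge Z(\xi):=\operatorname{Tr}e^{-\mathcal H(\xi)/\tau}=Z_{\rm out}(\xi)\prod_{Q\in\mathcal R}Z_Q(\xi).\tag{7}$$

Here $Z_Q$ is the partition function of the Hamiltonian $\mathcal H_Q$ of one cell, and $Z_{\rm out}$ is that of the region outside $\mathcal R$.

For a bound in the other direction, define the *reduced* configuration by $\bar n_x=\lfloor(1-2/\kappa)\min(n_x,2\rho)\rfloor$ on $S$ and $\bar n_x=n_x$ elsewhere. Put

$$R_S=\kappa\sum_{x\in S}(\nu_x-2)_+^2,\qquad \gamma=1+\kappa/\rho+\tau\log\rho .$$

**Lemma 3.** *Let $\rho,\kappa\ge2$ and $\tau\le\kappa$. Let $F$ be a real function of $\bar n$ of at most linear growth. Then, with $C$ an absolute constant,*

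$$\operatorname{Tr}e^{-(\mathcal H-G_S-R_S-F)/\tau}\le e^{C\gamma|S|/\tau}\max_\xi\operatorname{Tr}e^{-(\mathcal H(\xi)-F)/\tau}.$$

*Proof.* Let $a=n_x/\rho$ and $\bar a=\bar n_x/\rho$. We have $a-\bar a\ge2a/\kappa$ and $0\le\min(a,2)-\bar a\le4/\kappa+1/\rho$. Hence, for $a'\ge0$,

$$\begin{aligned}w(a,a')-w(\bar a,a')&=\kappa[(a-2)^2-(\bar a-2)^2]+(2\kappa+g/4)(a-\bar a)a'\\&\ge\kappa(a-2)_+^2+4aa'-C(1+\kappa/\rho).\end{aligned}$$

Apply this to each bond, reducing one end at a time. The result is

$$W(n)-2G_S-R_S\ge W(\bar n)+R_S-C(1+\kappa/\rho)|S| .$$

The hopping that touches $S$ is at least $-G_S$. Once it is removed, the operator commutes with every $n_x$, $x\in S$. Sum over these occupations, using $\sum_{n\ge0}e^{-\kappa(n/\rho-2)_+^2/\tau}\le C\rho$. ∎

Under (3) we have $\gamma/\sqrt\kappa\to0$. We choose odd $k$ with

$$\gamma\ll k\ll\sqrt\kappa .$$

The error $\gamma|S|$ is then $o(k^2)$ per cell.

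### 4.3 Free energy of a cell

Fix a cell $Q$ with boundary occupations in $[0,2\rho]$, and let $Q^\circ$ be its interior. Let $\mathcal D(u)=\sum(u_x-u_y)^2$ be the sum over its bonds, with weight $1/2$ on boundary bonds. The weights add up to $2k^2$.

Let $v$ be the harmonic extension of $m|_{\partial Q}$, so that $|v|\le1$. Put $D_Q=\mathcal D(v)$, let $m_Q$ be the mean of $v$ over $Q$, and put $Y_Q=\sum_{x\in Q}|m_x-m_Q|$.

**Lemma 4.** *Under (3) there is a number $f_0$, independent of the cell and of its boundary values, such that*

$$-\tau\log\operatorname{Tr}e^{-(\mathcal H_Q-Y_Q)/\tau}\ge f_0+\tfrac12\kappa D_Q+k^2\Phi(m_Q)-o(k^2).\tag{8}$$

*For every $u:Q\to[-1,1]$ that equals $m$ on $\partial Q$ and has mean $\bar u$,*

$$-\tau\log Z_Q\le f_0+C\kappa\mathcal D(u)+k^2\Phi(\bar u)+o(k^2).\tag{9}$$

*Proof.* For a positive definite quadratic form $q$ on $\mathbb R^d$, let $\Theta(q,z)=\sum_{\zeta\in\mathbb Z^d}e^{-q(\zeta-z)}$. Poisson summation gives two standard facts [16]:

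$$\Theta(q,z)\le\Theta(q,0),\qquad b^{d/2}\Theta(bq,0)\text{ is nondecreasing in }b>0.\tag{10}$$

We take $q(\zeta)=\kappa\mathcal D(\zeta)/(\tau\rho^2)$ for $\zeta$ vanishing on $\partial Q$, and define $f_0=-\tau\log\Theta(q,0)$.

*Comparison with rotors.* Put $s=\sqrt{1-\bar u^2}$, and on a bond put $r=|m_x-\bar u|+|m_y-\bar u|$. Then $|\nu_x\nu_y-s^2|\le2r+r^2$. The modulus of a hopping amplitude differs from $s$ by at most $[2r+r^2+(2+r)/\rho]^{1/2}$, with $r$ evaluated in either the initial or the final configuration. For fixed $\eta>0$ and large $\rho$, both errors are at most $\eta+C_\eta r^2$.

Let $z_x$ raise $n_x$ by one on $\ell^2(\mathbb Z)$, and define

$$K_s=-s\sum_{\langle xy\rangle\subset Q^\circ}(e^{iA_{xy}}z_xz_y^\dagger+\text{h.c.}).$$

The Poincaré inequalities give $\sum_Q(m_x-\bar u)^2\le Ck^2[\mathcal D(m)+\mathcal D(u)]$. Since $k^2/\kappa\to0$, we can let $\eta\to0$ slowly enough that, as forms on the subspace $n\ge0$,

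$$\pm\Big[\mathcal H_Q-\kappa\mathcal D(m)-\frac g2s^2k^2-K_s\Big]+\sum_Q|m_x-\bar u|\le\eta\kappa[\mathcal D(m)+\mathcal D(u)]+o(k^2).\tag{11}$$

*Proof of (8).* Take $u=v$ in (11), and use $\mathcal D(v)\le\mathcal D(m)$. Dropping the constraint $n\ge0$ increases the trace. Now apply the Golden-Thompson inequality.

In the phase representation $K_s$ is the XY energy. Every diagonal element of $e^{-K_s/\tau}$ therefore equals $\exp[(k^2P_\alpha(s,\tau)+O(k))/\tau]$. Also $\mathcal D(m)=D_Q+\mathcal D(m-v)$, where $\rho(m-v)$ ranges over a translate of $\mathbb Z^{Q^\circ}$. By (10),

$$\sum_ne^{-(1-2\eta)\kappa\mathcal D(m)/\tau}\le e^{-(1-2\eta)\kappa D_Q/\tau}(1-2\eta)^{-k^2/2}\,\Theta(q,0).$$

Since $\tau$ is bounded and $P_\alpha$ is continuous, (8) follows.

*Proof of (9).* Choose integers $M\to\infty$ with $\kappa M^2/\rho^2\to0$. The product states

$$|n,\theta\rangle=\bigotimes_{x\in Q^\circ}M^{-1/2}\sum_{j=0}^{M-1}e^{ij\theta_x}|n_x+j\rangle$$

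satisfy $\sum_{n\ge0}\int|n,\theta\rangle\langle n,\theta|\prod_x(d\theta_x/2\pi)\le1$. As in the Berezin-Lieb bound [17], Jensen's inequality shows that $Z_Q$ is at least the corresponding sum and integral of $\exp(-\langle n,\theta|\mathcal H_Q|n,\theta\rangle/\tau)$.

Put $\chi=k^{1/4}\kappa^{-1/2}$, so that $\chi\to0$ and $\chi\rho\to\infty$. Keep only the terms

$$n_x=\lfloor\rho(1+\varepsilon_x(1-\chi)u_x)\rfloor+\varepsilon_x\zeta_x,\qquad |\zeta_x|\le\chi\rho/2 .$$

These occupations are nonnegative. On the support of such a state $m=\zeta/\rho+u'$, where the distribution of $u'$ does not depend on $\zeta$, and

$$\kappa\mathcal D(u')\le C\kappa\mathcal D(u)+C\kappa\chi^2k+C\kappa M^2k^2/\rho^2=C\kappa\mathcal D(u)+o(k^2).$$

The expectation of $z_x$ is $(1-1/M)e^{-i\theta_x}$. By (11), the expected energy is at most

$$(1+\eta)\tau q(\zeta)+\mathrm{lin}(\zeta)+C\kappa\mathcal D(u)+\frac g2s^2k^2-2s\sum\cos(\theta_x-\theta_y-A_{xy})+o(k^2),$$

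with $\mathrm{lin}$ a linear function. We may drop it by pairing $\zeta$ with $-\zeta$ and using $\cosh\ge1$.

It remains to remove the restriction on $\zeta$. The Dirichlet Green function of $Q$ is at most $C\log k$. Completing the square and using (10), the discrete Gaussian with weight $e^{-(1+\eta)q}$ satisfies $\mathbb E e^{y\zeta_x}\le\exp(Cy^2\tau\rho^2\log k/\kappa)$. The restriction therefore fails with probability at most $2k^2\exp[-c\sqrt k/(\tau\log k)]\to0$. By (10) again, the restricted sum is at least $\frac12(1+\eta)^{-k^2/2}\Theta(q,0)$. The phase integral gives the XY factor, and (9) follows. ∎

## 5 Extended Bose-Hubbard model with artificial magnetic field

**Theorem 1.** *Let $\alpha\in\mathbb R$ and assume (3).*

*(i) If $m_*=0$, in particular if $g_0<g_c(\alpha,\tau_0)$, then $\mathfrak m\to0$.*

*(ii) If $g_0>g_c(\alpha,\tau_0)$ is regular, then $\mathfrak m\to m_*>0$.*

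*In particular, if $\tau_0=0$, then for every $g_0>0$*

$$\mathfrak m\longrightarrow\sqrt{\big(1-e_\alpha^2/g_0^2\big)_+}\,.\tag{12}$$

The proof occupies Sections 5.1–5.4. Put $n_x^\pm=\lfloor\rho(1\pm\varepsilon_xm_*)\rfloor$ and $f_*=f_0+k^2\Phi_*$. We freeze the boundary of $\Lambda$, and all sites outside it, at $n^+$. The quantities $D_Q$, $m_Q$ and $Y_Q$ are evaluated with reduced occupations on the unfrozen skeleton.

### 5.1 Upper bound

Let $\mathcal R$ consist of all cells of $\Lambda$. Equations (7) and (9), with $\xi=n^+$, give

$$-\tau L^{-2}\log Z\le f_*/k^2+o(1).\tag{13}$$

Separating cell interiors from the skeleton gives

$$\Big|\sum_xm_x-k^2\sum_Qm_Q\Big|\le R_S+\sum_QY_Q+O(L^2/k).\tag{14}$$

For $0<h\le1$, (14), Lemma 3 and (8) imply

$$f(h)\ge f_0/k^2+\min_m[\Phi(m)-hm]-o(1).$$

Concavity gives $h\mathfrak m\le f(0)-f(h)$. Taking the limit (3), and then $h\downarrow0$, yields $\limsup\mathfrak m\le m_*$. This proves (i).

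Lemma 3, (8), (13) and the Gibbs variational principle also give

$$\Big\langle R_S+\sum_QY_Q\Big\rangle=o(1)L^2.\tag{15}$$

### 5.2 Blocks

Assume now that $g_0$ is regular. Let $\ell$ be the largest multiple of $k$ with $\ell^2\le\kappa$. Group the cells into square *blocks* of side $\ell$, and take $\Lambda$ to be a union of blocks. Put $\bar\kappa=\kappa k^2/\ell^2$, so that $\bar\kappa/k^2\to1$. For $\sigma=\pm$ define

$$E_Q=\tfrac12\kappa D_Q+k^2[\Phi(m_Q)-\Phi_*],\qquad X_Q^\sigma=\kappa D_Q+k^2|m_Q-\sigma m_*|^p .$$

For a block $B$, let $E_B$ and $X_B^\sigma$ be the sums over its cells. Fix a small $\delta>0$, and call $B$ *good* if $E_B\le\delta\kappa$ and *bad* otherwise. We need four properties.

**(B1)** Each block has a sign $\operatorname{sgn}B$ with $X_B^{\operatorname{sgn}B}\le C_1E_B$. Good blocks that share an edge have the same sign. Blocks outside $\Lambda$ are good and have sign $+$.

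**(B2)** $-\tau\log Z_Q(\xi)\ge f_*+E_Q-o(\bar\kappa)$.

**(B3)** Let $0\le\varphi\le1$ change by at most $2/\ell$ along each bond, and put $\hat\xi=\lfloor\varphi\xi+(1-\varphi)n^\sigma\rfloor$. Then

$$-\tau\log Z_Q(\hat\xi)\le f_*+C_2X_Q^\sigma(\xi)+o(\bar\kappa).$$

**(B4)** The numbers $\gamma k$, $E_Q(n^+)$ and $X_Q^+(n^+)$ are $o(\bar\kappa)$. Changing one skeleton value by one changes $E_Q$ and $X_Q^\pm$ by $o(\kappa)$.

For (B1), the harmonic extensions fit together into one function $v$. Let $v_B$ be its mean over $B$, and let $\operatorname{sgn}B$ be the sign of $v_B$. Since $\ell^2\le\kappa$, the Poincaré inequality on $B$ gives $k^2\sum_{Q\subset B}(m_Q-v_B)^2\le CE_B$. With (6) this gives $\ell^2(|v_B|-m_*)^2\le CE_B$. Hence, for $\sigma=\operatorname{sgn}B$,

$$k^2\sum_{Q\subset B}(m_Q-\sigma m_*)^2\le CE_B .$$

Because $m_*>0$, we also have $|m-\sigma m_*|^p\le\big||m|-m_*\big|^p+C(m-\sigma m_*)^2$. This proves the first claim. For blocks sharing an edge, the Poincaré inequality on their union gives $\ell^2(v_B-v_{B'})^2\le C(E_B+E_{B'})$. Their signs therefore agree if both are good and $\delta$ is small. Outside $\Lambda$ we have $v=m_*+O(1/\rho)$, which gives the last claim.

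Property (B2) follows from (8). For (B3), apply (9) to $u=\sigma m_*+\varphi(v-\sigma m_*)$, adjusted by $O(1/\rho)$ on $\partial Q$ to match $\hat\xi$. The Poincaré inequality on $Q$ gives

$$\mathcal D(u)\le C\big[D_Q+(k/\ell)^2(m_Q-\sigma m_*)^2+k/\rho^2\big],$$

$$|\bar u-\sigma m_*|\le|m_Q-\sigma m_*|+C\sqrt{D_Q}+C/\rho .$$

Now use (6) and $k^2D_Q^{p/2}\le\kappa D_Q+o(k^2)$.

The first part of (B4) follows from $\gamma\ll k$ and $\kappa/\rho^2\to0$. For the second, changing one boundary value changes the minimum $D_Q$ by at most $C/\rho$. So $E_Q$ and $X_Q^\pm$ change by at most $C(\kappa/\rho+k^2)=o(\kappa)$.

### 5.3 Removing a contour

Two blocks *touch* if they share an edge or a corner. Components of a complement are always taken with respect to shared edges.

Let $\mathcal C$ be a finite set of blocks, and let $\mathcal L$ be the set of other blocks touching it. Let $\mathcal A\subset\Lambda$ be a union of components of the complement of $\mathcal C$. Put $\sigma(B)=-$ on $\mathcal A$ and $\sigma(B)=+$ elsewhere, and define

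$$F=\sum_{B\in\mathcal C}E_B-C_2\sum_{B\in\mathcal L}X_B^{\sigma(B)}.$$

**Lemma 5.** *For every fixed $b>0$, $\langle e^{bF/\kappa}\rangle\le e^{o(1)|\mathcal C|}$.*

*Proof.* Let $\mathcal R$ be the cells of $\Lambda$ in $\mathcal C\cup\mathcal L$, and fix values $\xi$ on the corresponding set $S$. Let $d(x)$ be the sup-norm distance from $x$ to $\mathcal C$, and put $\varphi=\min\{1,(2d/\ell-1)_+\}$. Call a cell of $\Lambda$ *retained* if $\varphi$ is not identically zero on it. Cells outside $\mathcal R$ are retained, with $\varphi=1$. We construct new skeleton values $\xi'$ in three steps.

1. On retained cells of $\mathcal R$, replace $\xi$ by the values $\hat\xi$ of (B3), with the sign $\sigma(B)$.
2. Translate every retained cell in $\mathcal A$, with its boundary values, by $(k,0)$.
3. Give all remaining cells of $\Lambda$ the boundary values $n^+$.

Retained cells are farther than $\ell/2-k\ge k$ from $\mathcal C$, and the boundary of $\mathcal A$ lies in $\mathcal C$. The translated cells thus stay in the interior of $\mathcal A$. They meet neither $\partial\Lambda$ nor the other retained cells.

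A site shared by a retained and a non-retained cell has $\varphi=0$, so it carries the value $n^\sigma$. Since $k$ is odd, $n_x^-=n^+_{x+(k,0)}$. Step 3 is therefore consistent with the other two. The frozen values on $\partial\Lambda$ are unchanged.

Let $\mathcal R'$ consist of the cells from step 1, in their new positions, and the cells from step 3. Then $|\mathcal R'|=|\mathcal R|$. The factor $Z_{\rm out}$ splits into a part inside $\mathcal A$ and a part outside it. Both keep their boundary values, and both are unchanged by magnetic translation symmetry. The same symmetry applies to the translated cells. By (7) for $\mathcal R'$, (B3) and (B4),

$$-\tau\log Z\le-\tau\log Z_{\rm out}(\xi)+|\mathcal R|f_*+C_2\sum_{\mathcal L}X_B^{\sigma(B)}+o(\kappa)|\mathcal C| .$$

By (B2) and (B4),

$$-\tau\log Z(\xi)\ge-\tau\log Z_{\rm out}(\xi)+|\mathcal R|f_*+\sum_{\mathcal C}E_B-o(\kappa)|\mathcal C| .$$

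Thus $e^{F/\tau}Z(\xi)\le e^{o(\kappa)|\mathcal C|/\tau}Z$ for every $\xi$. Lemma 3 now gives the hypothesis of Lemma 2 with $a=o(\kappa)|\mathcal C|$. The other hypotheses hold for $\lambda=b/\kappa$, by (B4) and $\tau/\kappa\to0$. ∎

### 5.4 Counting contours

Put $\epsilon=1/(2C_1C_2)$, and fix $J$ with $(1+\epsilon)^J>1+(2J+1)^2$. Link two bad blocks if their sup-norm distance in the block lattice is at most $2J+1$. For a resulting cluster $\Gamma$, let $\Gamma_j$ be its $j$-neighborhood. The set $\Gamma_J$ is connected by touching, and $\Gamma_{J+1}\setminus\Gamma$ consists of good blocks. The sets $\Gamma_J$ of different clusters do not touch.

We use the following boundary-connectivity theorem [18]. If a finite set of blocks is connected by touching, then in each component of its complement the blocks touching the set are connected through edges. For $\Gamma_J$, these blocks have a common sign by (B1). Assign that sign to the whole component, and let the blocks of $\Gamma_J\setminus\Gamma$ keep their own signs. This defines a function $\sigma$ off $\Gamma$ that is constant on components and equals $\operatorname{sgn}B$ on $\Gamma_{J+1}\setminus\Gamma$.

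The *hull* of $\Gamma$ is $\Gamma_J$ together with the bounded components of its complement. Two hulls are either nested or do not touch. A block outside all hulls is joined to infinity by good blocks, by going around the maximal hulls. It is therefore good with sign $+$.

Suppose that a given block $B_0$ is not good with sign $+$. Then it lies in the maximal hull of some cluster $\Gamma$. For this cluster $\sigma=+$ at infinity, and hence on every block outside $\Lambda$.

Write $E(\cdot)$ for the sum of $E_B$ over a set of blocks. We have

$$E(\Gamma)\ge\delta\kappa|\Gamma|,\qquad E(\Gamma_J)\le[1+(2J+1)^2]E(\Gamma).$$

By the choice of $J$, some $0\le j<J$ satisfies $E(\Gamma_{j+1}\setminus\Gamma_j)\le\epsilon E(\Gamma_j)$. Take $\mathcal C=\Gamma_j$ and $\mathcal A=\{\sigma=-\}\setminus\Gamma_j$. Then (B1) gives

$$F\ge(1-C_1C_2\epsilon)E(\Gamma_j)\ge\tfrac12\delta\kappa|\Gamma| .$$

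There are at most $C_J^N$ triples $(\Gamma,j,\mathcal A)$ with $|\Gamma|=N$ and $B_0$ in the hull, and $|\mathcal C|\le(2J+1)^2N$. Lemma 5 and Markov's inequality yield

$$\mathbb P(B_0\text{ is not good with sign }+)\le\sum_{N\ge1}C_J^N\,e^{-(b\delta/2-o(1))N}.$$

Since $b$ is arbitrary, this probability tends to zero, uniformly in $B_0$ and $\Lambda$.

On a good block of sign $+$, the average of $m_Q$ is at least $m_*-C\sqrt\delta$. With (14) and (15) we obtain

$$L^{-2}\Big\langle\sum_xm_x\Big\rangle\ge m_*-C\sqrt\delta-o(1).$$

Using this Gibbs state as a trial state for $f(h)$ gives the same lower bound for $\mathfrak m$. Letting $\delta\downarrow0$ proves (ii). Formula (12) follows from Lemma 1 and (4). ∎

### 5.5 Ground-state phase diagram

By (12), the solid ends at $t_c=(4V-U)\rho/e_\alpha$. The function $e_\alpha$ is even and has period one, and

$$e_0=4,\qquad e_\alpha\le4\cos(\pi\alpha/2)\ \ (|\alpha|\le\tfrac12),\qquad e_{1/2}=2\sqrt2,\qquad e_{1/3}\le1+\sqrt3.\tag{16}$$

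For the second bound, the largest hopping eigenvalue on one plaquette is $2\cos(\pi\alpha/2)$, and each bond lies in two plaquettes. At $\alpha=1/2$ equality is attained by gauge-invariant phase differences $\pm\pi/4$ with alternating circulation. The last bound holds because $e_\alpha$ is at most the top of the Hofstadter spectrum [19]. At $\alpha=1/3$ this is the largest root of $E^3-6E=4$.

Every non-integer flux therefore increases $t_c$, and $\alpha=1/2$ multiplies it by exactly $\sqrt2$. Since $1+\sqrt3<2\sqrt2$, the solid is strictly larger at $\alpha=1/3$ than at $\alpha=1/2$. The growth up to $\alpha=1/2$ described in [6] does not hold in this limit. A similar non-monotonicity is known for the approximate Mott lobes [2].

## 6 Finite temperature phase diagrams

Theorem 1 identifies $g_c(\alpha,\tau)$ as the boundary at temperature $T=\tau t\rho$. We now compare different fluxes.

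**Theorem 2.** *For every $\alpha\notin\mathbb Z$ and $\tau\ge0$,*

$$g_c(\alpha,\tau)<g_c(0,\tau),\qquad g_c(\alpha,\tau)\le e_\alpha .$$

For almost every $g_0$ between $g_c(\alpha,\tau_0)$ and $g_c(0,\tau_0)$, the limiting order parameter thus vanishes at zero field and is positive at flux $\alpha$. The second inequality says that heating on the scale $t\rho$ never makes the solid smaller than at $T=0$.

*Proof.* The slope of $P_\alpha$ in $s$ is at most $e_\alpha$. Letting $s\uparrow1$ in (5) gives the second inequality. For $\tau=0$ the first follows from (16).

For $\tau>0$ we prove a strict form of the Messager-Miracle-Solé-Pfister inequality, using the duplicated variables of [20]. Put $\beta=2s/\tau$. For a bond $b=\langle xy\rangle$ in a finite XY model, let

$$\Delta_b=\langle\cos(\theta_x-\theta_y)\rangle_0-\langle\cos(\theta_x-\theta_y-A_{xy})\rangle_\alpha .$$

Write the angles of the two systems as $u-u'$ and $u+u'$. Let $c_b(u)$ and $s_b(u)$ be the cosine and sine of $u_x-u_y-A_{xy}/2$. The joint weight becomes $\exp[2\beta\sum_bc_b(u)c_b(u')]$, and

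$$\Delta_b=2\,\mathbb E[s_b(u)s_b(u')].$$

The weight is a positive semidefinite kernel, so $\Delta_b\ge0$. The Cauchy-Schwarz inequality for this kernel gives $\Delta_b\ge2(\mathbb E[s_b(u)G(u')])^2$ whenever $|G|\le1$. Choosing $G$ to be the sign of the conditional expectation, we get

$$\Delta_b\ge2\big(\mathbb E\,\big|\mathbb E[s_b(u)\mid u']\big|\big)^2.\tag{17}$$

Take a plaquette containing $b$, away from the boundary. Choose $u'$ at its corners so that $c_b(u')=0$, while $c_{b'}(u')\ne0$ on its other three bonds $b'$. Choose $u'$ at its eight outer neighbors so that the cosines vanish on the eight outgoing bonds.

Given this $u'$, the angles $u$ on the plaquette form an isolated chain of three bonds. The phases $A/2$ have flux $\pi\alpha$. In terms of modified Bessel functions,

$$\big|\mathbb E[s_b(u)\mid u']\big|=|\sin\pi\alpha|\prod_{b'}\Big|\frac{I_1(2\beta c_{b'}(u'))}{I_0(2\beta c_{b'}(u'))}\Big|>0 .$$

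A positive lower bound persists in a fixed neighborhood of these twelve angles, uniformly in all other angles. That neighborhood has probability bounded below, because the conditional density of the twelve angles is bounded below. Both bounds are uniform in the volume, in the position of the plaquette (by gauge equivalence), and in $s\in[\frac12,1]$.

Thus (17) gives $\Delta_b\ge c>0$ for these bonds and these $s$. Summing over bonds and integrating in $s$, we find

$$[P_0(1,\tau)-P_0(s,\tau)]-[P_\alpha(1,\tau)-P_\alpha(s,\tau)]\ge c\,(1-s)\qquad(0\le s\le1).$$

Inserting this in (5) gives $g_c(0,\tau)\ge g_c(\alpha,\tau)+c$. ∎

The sharp boundary requires $4V-U\ll U$. The same contour argument proves order at any fixed $V/U>1/4$, including the value $V/U=1/2$ used in [6].

**Theorem 3.** *Fix $V/U>1/4$ and $\eta>0$. There is $c>0$ such that $\mathfrak m\ge1-\eta$ for every flux $\alpha$, whenever*

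$$\rho\ge1/c,\qquad t\le cU\rho,\qquad T\le cU\rho^2/\log\rho .$$

*Proof.* It suffices to show $\liminf\mathfrak m\ge1$ along any sequence with $\rho\to\infty$, $\kappa\to\infty$ and $\tau\log\rho/\kappa\to0$, where $\alpha$ may vary. Then $\gamma=o(\kappa)$, and $w/\kappa$ is a fixed function.

Take $k=1$, $\ell=6$, $m_*=1$ and $f_*=0$. Cells are now plaquettes without interior sites. With reduced occupations, put

$$E_Q=\frac12\sum_{\langle xy\rangle\subset Q}w(\nu_x,\nu_y),\qquad X_Q^\sigma=\kappa\sum_{x\in Q,\ \varepsilon_x=\sigma}(2-\nu_x)^2+\kappa\sum_{x\in Q,\ \varepsilon_x=-\sigma}\nu_x .$$

Then $Z_Q=e^{-E_Q/\tau}$, which is (B2). On $[0,2]^2$ we have $w(a,a')\le C\kappa[(2-a)^2+a']$. The reverse inequality holds, with another constant, when $a\ge1$.

The first inequality gives (B3), because interpolation toward $n^\sigma$ does not increase $X_Q^\sigma$, up to rounding. On a block, $E_B$ vanishes only at the two perfect checkerboards. The reverse inequality and compactness therefore give $\min_\sigma X_B^\sigma\le C_1E_B$. Let $\operatorname{sgn}B$ be a minimizing sign. Neighboring blocks share sites, so (B1) follows. Property (B4) holds because $\gamma$ and $\kappa/\rho$ are $o(\kappa)$.

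Lemma 5 and the contour count used only (B1)–(B4), $\ell\ge4k$ and $\tau/\kappa\to0$. Each block is therefore good with sign $+$ with probability tending to one. On such a block the reduced $m_x$ are at least $1-C\sqrt\delta$.

Finally, apply Lemma 3 to all cells. We have $Z(\xi)\le1$ and $Z\ge Z(n^+)\ge e^{-o(\kappa)L^2/\tau}$, so $\langle R_S\rangle=o(\kappa)L^2$. Reduction changes $m_x$ by at most $(\nu_x-2)_++o(1)$, and hence changes its average by $o(1)$. We conclude as in Section 5.4. ∎

## 7 Conclusions

In the limit (3), the boundary of checkerboard order in the quantum extended Bose-Hubbard model is given exactly by (5). At zero temperature the order parameter is (12). Every non-integer flux strictly enlarges the solid, both in the ground state and at temperatures of order $t\rho$. For any $V>U/4$ and large filling, the solid persists at temperatures far above the couplings $U$ and $V$. This proves, at large filling, the field enhancement and thermal stability of the solid reported in [5,6]. It also shows that $\alpha=1/2$ is not the optimal flux in the ground state.

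The results are asymptotic and do not give the low-filling lobes computed in [6]. They concern density order only, and we do not prove phase coherence in the solid. Below $g_c$ we show that $\mathfrak m$ tends to zero, but not that it vanishes at finite $\rho$. For $\tau_0>0$, the ordered-side statement excludes a set of couplings of measure zero.
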